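# Global Convergence and Sustained Oscillations in Lateral Inhibition on Arbitrary Contact Graphs

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In many developing tissues, initially equivalent cells sort themselves into a fine mosaic of two fates. The standard explanation is *lateral inhibition*: Delta ligands on one cell activate Notch receptors on the cells it touches, and active Notch represses the production of Delta. Collier, Monk, Maini and Lewis [1] expressed this feedback with two differential equations per cell, and their simulations on hexagonal arrays settled to stationary patterns. Much of the later modeling literature starts from their equations; see [2] for a recent account.

The global behavior of these equations is understood mainly on *bipartite* contact graphs. For such graphs, Arcak [3] proved that a broad class of lateral inhibition models is strongly monotone, so that almost every bounded solution approaches the steady-states. An epithelium, however, contains triples of mutually adjacent cells, and each triple closes a negative feedback loop. For graphs with odd cycles, the available results concern the homogeneous steady-state [1, 3, 4] and the existence and local stability of patterns with a prescribed regularity [5, 6]. In a Boolean version of the model, all attractors are fixed points on every graph [7]. Oscillations have been found in other models, with receptor feedback [8] or time delays [9]. To our knowledge, it has remained open whether the solutions of the original equations must converge, even on the hexagonal array with the parameters of [1]. This paper proves that they do for these parameters, on every graph, and shows that the conclusion fails for other parameters.

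Our convergence proof uses a Lyapunov function in place of an order relation. When Delta responds instantaneously to Notch, the model has the energy function of Cohen and Grossberg [10] and Hopfield [11]. To handle comparable lifetimes, we show that a suitably redefined cell has counterclockwise input-output dynamics in the sense of Angeli [12], a property applied to networks of bistable systems in [13]. The new ingredient is the storage function [14] that certifies this property. It evaluates the Hopfield potential at a *future peak* of the Notch level.

We first give a test, involving a single cell, which guarantees that **every solution converges to a steady-state on every contact graph** (Theorem 1). Almost every solution then converges to an inhomogeneous pattern whenever the instability criterion of [3] holds (Theorem 2). Next, we show that some such test is necessary. If the repression of Delta is cooperative and the activation of Notch is steep enough, there is an undirected, unweighted graph on which **an open set of solutions oscillates forever**, although the model admits no Hopf bifurcation (Theorem 3). Finally, we apply the test to Hill functions. When Delta decays at least as fast as Notch, cooperative repression is exactly what makes oscillations possible (Proposition 2). The parameters of [1] pass the test (Proposition 3).

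## 2 Delta–Notch Model and Preliminaries

Let $\mathcal G$ be a connected, undirected graph on $N\ge2$ cells, with weights $w_{ij}=w_{ji}\ge0$. We call it *simple* if $w_{ij}\in\{0,1\}$ and $w_{ii}=0$, which is the setting of [3]. Define the row-stochastic matrix
$$P_{ij}=w_{ij}/\pi_i,\qquad \pi_i=\sum_jw_{ij}.\tag{1}$$
Its eigenvalues are real, and $\lambda_N$ denotes the smallest. The Notch activity $n_i\ge0$ and Delta activity $d_i\ge0$ evolve according to
$$\dot n_i=f(u_i)-n_i,\qquad \dot d_i=v\,\big(g(n_i)-d_i\big),\qquad u=Pd,\tag{2}$$
where $v>0$ is the ratio of the two decay rates.

**Assumption 1.** *The functions $f,g:[0,\infty)\to[0,\infty)$ are continuously differentiable, and $g(0)=1$. On $(0,\infty)$ they are real analytic and satisfy $f'>0>g'$.*

The main example is the pair of Hill functions
$$f(u)=\frac{u^k}{a+u^k},\qquad g(n)=\frac1{1+bn^h},\qquad a,b>0,\quad k,h\ge1.\tag{3}$$
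The standard values, taken from [1], are $a=0.01$, $b=100$, $k=h=2$ and $v=1$.

We write $\gamma:=-g'$. The input-output characteristic $T:=g\circ f$ is decreasing, and its unique fixed point $u^*$ gives the homogeneous steady-state $n_i=f(u^*)$, $d_i=u^*$. We also set
$$n_+=f(1),\quad d_-=g(n_+),\quad n_-=f(d_-),\qquad \mathcal R=[n_-,n_+]\times[d_-,1].\tag{4}$$

**Lemma 1.** *Every solution of (2) satisfies $(n_i,u_i)\in\mathcal R$ for all $i$ and all sufficiently large $t$.*

*Proof:* Since $g\le1$, we have $\limsup d_i\le1$ for all $i$. Each $u_i$ is an average of the $d_j$, so we obtain successively $\limsup n_i\le n_+$, $\liminf d_i\ge d_-$, $\liminf n_i\ge n_->0$, and $\limsup d_i\le g(n_-)<1$. Repeating the argument with this last bound makes the preceding three bounds strict. $\square$

**Lemma 2.** *At any steady-state, the eigenvalues $\mu$ of $\operatorname{diag}(T'(u_i))P$ are real, and the eigenvalues of the Jacobian of (2) are the roots $s$ of*
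$$(s+1)(s+v)=v\mu.\tag{5}$$

*Proof:* The matrix in question is a negative diagonal matrix times a symmetric one, and is therefore similar to a symmetric matrix. A Schur complement shows that the characteristic polynomial of the Jacobian is $\det\big((s+1)(s+v)I-v\operatorname{diag}(T'(u_i))P\big)$. $\square$

Thus the Jacobian has a positive eigenvalue if some $\mu>1$, and is Hurwitz if all $\mu<1$. Its nonreal eigenvalues have real part $-(1+v)/2$, which excludes Hopf bifurcations.

We will use two standard results. The first follows from the Łojasiewicz inequality [15] by taking a finite cover. The second follows from the center-stable manifold theorem [16, Theorem III.7].

**Lemma 3.** *Let $\mathcal E$ be real analytic near a compact set on which it takes a constant value $\mathcal E_0$. Then there are $C>0$ and $\beta\in[\frac12,1)$ such that $|\mathcal E-\mathcal E_0|^\beta\le C|\nabla\mathcal E|$ near this set.*

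**Lemma 4.** *Suppose the Jacobian of a $C^1$ vector field at a steady-state has an eigenvalue with positive real part. Then the steady-state has an open neighborhood $O$ such that the points whose forward orbits remain in $O$ form a set of measure zero.*

## 3 Convergence on Arbitrary Contact Graphs

### 3.1 A Single-Cell Test

Define $r_i:=\sum_jP_{ij}\,g(n_j)$. Since $u=Pd$, each pair $(n_i,u_i)$ solves the planar system
$$\dot n=f(u)-n,\qquad\dot u=v(r-u)\tag{6}$$
with input $r=r_i$. We take (6) as our description of a cell, and write $p:=f(u)-n$.

Suppose first that $(n,u)\in\mathcal R$ and $p\ge0$. If the input is switched off ($r=0$), the Notch level follows the *free response*
$$n(t)=e^{-t}n+\int_0^te^{-(t-s)}f(ue^{-vs})\,ds.\tag{7}$$
Because $f(0)<n_-$, this function rises to a peak $\hat n$ at some finite time $\tau\ge0$, where
$$\hat n=f(ue^{-v\tau})\in[n,n_+].$$
The second derivative of (7) is negative at every critical point. Hence the peak is unique, and the implicit function theorem shows that $\tau$ and $\hat n$ are smooth functions of $(n,u)$ up to and across the curve $p=0$. Near this curve,
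$$\tau=\frac{p}{v\,u f'(u)}+O(p^2),\qquad\hat n=n+O(p^2).\tag{8}$$

If instead $p<0$, we let $\bar f$ denote the mean value of $f$ over the interval $[u,f^{-1}(n)]$.

**Assumption 2.** *For every $(n,u)\in\mathcal R$,*
$$\gamma(\hat n)<e^{(1+v)\tau}\,\gamma(n)\qquad\text{if } f(u)>n,\tag{9}$$
$$\frac{g''(n)}{g'(n)}\,(\bar f-n)<1+v\qquad\text{if } f(u)<n.\tag{10}$$

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. Then, on every contact graph, every solution of (2) converges to a steady-state.*

Before the proof, we point out that Assumption 2 is not a small-gain condition. Since $\frac d{dt}\log\gamma(n)=(g''/g')(f(u)-n)$ along (7), both (9) and (10) follow from
$$\frac{g''(n)}{g'(n)}\,(m-n)<1+v\qquad\forall\, m,n\in[n_-,n_+],\tag{11}$$
which places no restriction on the slope of $f$. For the standard parameters, however, the left side of (11) takes values above $90$, and the finer test (9)–(10) is needed.

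Define the potential
$$\Psi(n)=\int_{n_-}^nf^{-1}(s)\,\gamma(s)\,ds.$$

**Lemma 5.** *Under Assumptions 1 and 2, there are a $C^1$ function $S$ on $\mathcal R$ and constants $c,C>0$ such that $|S(n,u)-\Psi(n)|\le Cp^2$ and, along (6),*
$$\dot S\le r\,\gamma(n)\,p-c\,p^2\qquad\text{whenever } (n,u)\in\mathcal R,\ r\ge d_-.\tag{12}$$

*Proof:* Let $I(n,u)=\int_u^{f^{-1}(n)}(n-f(s))\,ds$, and set
$$S(n,u)=\begin{cases}\Psi(\hat n)&\text{if }p\ge0,\\[2pt] \Psi(n)+v^{-1}\gamma(n)\,I(n,u)&\text{if }p\le0.\end{cases}$$
Both expressions are smooth and equal $\Psi(n)+O(p^2)$. Thus $S$ is $C^1$ and satisfies the first assertion.

*Case $p\ge0$.* The time derivative of (7) vanishes at $\tau$, so $\partial_n\hat n=e^{-\tau}$. The peak is constant along free responses, so $p\,\partial_n\hat n=vu\,\partial_u\hat n$. It follows that, along (6),
$$\frac{d\hat n}{dt}=vr\,\partial_u\hat n=\frac{e^{-\tau}rp}{u}.$$
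Since $\Psi'(\hat n)=ue^{-v\tau}\gamma(\hat n)$, we obtain
$$r\gamma(n)p-\dot S=rp\,\big[\gamma(n)-e^{-(1+v)\tau}\gamma(\hat n)\big].$$
The bracket is positive for $p>0$ by (9). By (8), it equals $(1+v)\gamma(n)p/(vuf'(u))+O(p^2)$ near $p=0$. Compactness therefore bounds it below by a positive multiple of $p$, and (12) follows from $r\ge d_-$.

*Case $p<0$.* Here
$$\partial_uI=p,\qquad \partial_nI=f^{-1}(n)-u,\qquad I=(f^{-1}(n)-u)(n-\bar f).$$
Differentiating $S$ along (6) gives
$$r\gamma(n)p-\dot S=\frac{\gamma(n)}v\,|p|\,\big(f^{-1}(n)-u\big)\Big[1+v-\frac{g''(n)}{g'(n)}(\bar f-n)\Big].$$
The bracket is positive by (10) and extends continuously to $p=0$ with the value $1+v$. Moreover, $f^{-1}(n)-u\ge|p|/\max_{[d_-,1]}f'$. Compactness again gives (12). $\square$

**Proof of Theorem 1:** By Lemma 1 we may assume that $(n_i,u_i)\in\mathcal R$, and hence $r_i\ge d_-$, for all $i$ and all $t\ge0$. We now use $n$ and $p$ for the vectors with entries $n_i$ and $p_i=\dot n_i$. The positive constants $c,C$ may change from line to line. Define
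$$V=\frac12\sum_{i,j}w_{ij}\,g(n_i)g(n_j)+\sum_i\pi_iS(n_i,u_i).\tag{13}$$
By the symmetry of the weights, the first term has derivative $-\sum_i\pi_ir_i\gamma(n_i)p_i$. Lemma 5 therefore gives
$$\dot V\le-c|p|^2.$$

To deduce convergence to a single point, we adapt the argument of Haraux and Jendoubi [17]. Let $\mathcal E(n)$ be the function obtained from (13) by replacing $S(n_i,u_i)$ with $\Psi(n_i)$, and put $y_i=r_i-f^{-1}(n_i)$. Then $\mathcal E$ is analytic and $\partial_i\mathcal E=-\pi_i\gamma(n_i)y_i$. Since $|u_i-f^{-1}(n_i)|\le C|p_i|$, we have
$$\dot p_i=vf'(u_i)\,y_i+O(|p_i|),\qquad|\dot y|\le C|p|.$$
Consequently $\frac d{dt}(y^Tp)\ge c|y|^2-C|p|^2$. For small $\varepsilon>0$, the functions $W=V-\varepsilon\,y^Tp$ and $\varrho=|p|+|y|$ thus satisfy
$$\dot W\le-c\varrho^2,\qquad|W-\mathcal E(n)|\le C\varrho^2,\qquad|\nabla\mathcal E(n)|\le C\varrho.\tag{14}$$

Being bounded, $W$ decreases to a limit $W_\infty$. The function $\varrho$ is square integrable and Lipschitz in $t$, so it tends to zero. Hence $\mathcal E=W_\infty$ on the limit set of $n(t)$. Lemma 3 and (14) now give $(W-W_\infty)^\beta\le C\varrho$ for large $t$.

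If $W=W_\infty$ at some time, then $\varrho=0$ from that time on. Otherwise, for large $t$,
$$-\frac d{dt}(W-W_\infty)^{1-\beta}\ge c\varrho.$$
In both cases $|\dot n|\le\varrho$ is integrable, so $n(t)$ converges. By (2), $d(t)$ converges as well, and the limit is a steady-state. $\square$

### 3.2 Generic Convergence to Patterns

Theorem 1 turns the local instability criterion of [3, Theorem 1] into a global statement.

**Theorem 2.** *Under Assumptions 1 and 2, almost every solution of (2) converges to a steady-state whose Jacobian has no eigenvalue with positive real part. Such a limit is exponentially stable unless its Jacobian is singular. If*
$$\lambda_N\,|T'(u^*)|<-1,\tag{15}$$
*then almost every solution converges to an inhomogeneous steady-state.*

*Proof:* Consider the steady-states that have an eigenvalue with positive real part. Countably many of the neighborhoods in Lemma 4 cover them. A solution converging to one of these steady-states lies, at some integer time, in one of the corresponding null sets. The flow maps are local diffeomorphisms on the open positive orthant, so the initial conditions of such solutions form a null set. Theorem 1 now gives the first assertion, and Lemma 2 gives the second. Under (15), the homogeneous steady-state has $\mu=\lambda_NT'(u^*)>1$ in (5), which gives the third. $\square$

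## 4 Sustained Oscillations

Lemma 2 and the Boolean result [7] might suggest that Assumption 2 is superfluous. The next theorem shows that, without it, even generic convergence can fail. We fix $g$, $v$ and the half-activation level $\theta$ of $f$, and increase only the steepness of $f$.

**Theorem 3.** *Consider (2)–(3) with any $h>1$, $b>0$, $v>0$, and with $a=\theta^k$, where $g(1)<\theta<1$. There exist $k_0$ and $\epsilon>0$ with the following property. For each $k\ge k_0$, there are a connected simple graph, a cell $i$, and a nonempty open set of initial conditions for which*
$$\limsup_{t\to\infty}n_i(t)-\liminf_{t\to\infty}n_i(t)\ge\epsilon/2.$$

The hypotheses cover the standard values $h=2$, $b=100$, $v=1$ and $\theta=0.1$.

The oscillation is a pulse that circulates around a ring, as in the classical theory of excitable media [18]. What sustains it here is the convexity of $1-g$ near zero. Delta production responds weakly at the start of a Notch pulse and strongly at its end, so a cell overshoots and can pass on a larger signal than it received. We first construct the pulse in an auxiliary ring whose units excite their neighbors. We then realize this ring with inhibitory contacts only.

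### 4.1 Circulation of a Pulse

Put $q=h+1>2$ and $G(x)=qx^h/(1+b\epsilon^hx^h)$. For $i\in\mathbb Z/J\mathbb Z$, consider units with states $x_i,z_i\ge0$ satisfying
$$x_i'=\phi_i-\epsilon x_i,\qquad z_i'=G(x_i)-\epsilon vz_i,\qquad U_i:=z_{i-1}+z_{i+1}-\alpha z_i-1,\tag{16}$$
where the prime denotes $d/ds$. An *$\eta$-solution* is a solution on $[0,\infty)$ with continuous inputs $\phi_i(s)\in[0,1]$ such that
$$\phi_i\le\eta\ \text{ whenever }U_i\le-\eta,\qquad\phi_i\ge1-\eta\ \text{ whenever }U_i\ge\eta.\tag{17}$$

**Lemma 6.** *There is $\alpha>2$ such that, for every sufficiently small $\epsilon>0$, one can choose $J$, $\eta>0$ and a nonempty open set $O\subset(0,2^q)^{2J}$ for which all $\eta$-solutions starting in $O$ satisfy $\liminf x_0\le\frac14$ and $\limsup x_0\ge\frac34$.*

*Proof:* **1) A traveling pulse for $\epsilon=\eta=0$.** In this limit $z_i'=qx_i^h$. The unit *fires* ($x_i'=1$) when $U_i>0$, and $x_i'=0$ when $U_i<0$. A unit that starts from zero and fires during $[0,\ell]$ has $z=Z_\ell(s)$, where
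$$Z_\ell(s)=\begin{cases}s_+^q&s\le\ell,\\ \ell^q+q\ell^h(s-\ell)&s\ge\ell,\end{cases}\qquad s_+:=\max\{s,0\}.$$
Suppose that, on an infinite chain, unit $i$ fires during $[i,i+\ell]$, with $\ell>1$. Then $U_i(s)=U(s-i)$, where
$$U(s)=Z_\ell(s+1)+Z_\ell(s-1)-\alpha Z_\ell(s)-1.$$
The equation $U(\ell)=0$ is equivalent to $\alpha=\Lambda(\ell)$, where
$$\Lambda(\ell)=1+\frac q\ell+\Big(1-\frac1\ell\Big)^q-\frac1{\ell^q},\qquad\Lambda'(\ell)=-\frac q{\ell^2}\Big[1-\Big(1-\frac1\ell\Big)^h-\frac1{\ell^h}\Big].$$
Because $h>1$, we have $\Lambda'<0$ on $(1,\infty)$. Also $\Lambda(1)=q$ and $\Lambda(\infty)=2$. We fix $\ell=\frac32$ and $\alpha=\Lambda(\frac32)\in(2,q)$, and check the sign of $U$:

- For $s\le\frac12$, $U=(s+1)_+^q-1-\alpha s_+^q$. This is negative for $s<0$, has slope $q$ at $0$, and is at least $qs-\alpha s^q>0$ on $(0,\frac12]$.
- On $[\frac12,\frac32]$, $U''=qh[(s-1)_+^{h-1}-\alpha s^{h-1}]<0$. Since $U(\frac12)>0=U(\frac32)$, $U$ is positive on $[\frac12,\frac32)$.
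- For $s\ge\frac32$, $U'\le q\ell^h(2-\alpha)<0$.

Thus $U$ is positive exactly on $(0,\frac32)$ and has two zeros, both simple. The assumed firing times are therefore consistent.

**2) Stability of the pulse.** At time $s=\frac34$, the vector $\xi=(x_{-1},z_{-1},x_0,z_0)$ equals $\Gamma(\frac32)$, where
$$\Gamma(\ell)=\big(\ell,\ Z_\ell(\tfrac74),\ \tfrac34,\ (\tfrac34)^q\big).$$
Start from any nearby $\xi$, with units $1$ and $2$ at zero. Keep units $-1$ and $2$ from firing, and let units $0$ and $1$ follow the limiting rule until $x_1=\frac34$. We call this motion a *limiting step*, and denote the final value of $(x_0,z_0,x_1,z_1)$ by $\mathcal F(\xi)$. During a limiting step, $U_0$ and $U_1$ each have one zero, which is simple. Hence $\mathcal F$ is $C^1$ near its fixed point $\Gamma(\frac32)$.

The last two components of $\mathcal F$ always equal $\frac34$ and $(\frac34)^q$. If the last two components of $\xi$ have these values, then $\mathcal F(\xi)$ lies on the curve $\Gamma$. Thus $\mathcal F^2$ takes its values on $\Gamma$. On this curve, $\mathcal F(\Gamma(\ell_1))=\Gamma(\ell_2)$, where $\ell_2$ solves
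$$K(\ell_1,\ell_2):=Z_{\ell_1}(\ell_2+1)+(\ell_2-1)^q-\alpha\ell_2^q-1=0.$$
Since $K(\ell,\ell)=\ell^q(\Lambda(\ell)-\alpha)$, at $\ell_1=\ell_2=\ell=\frac32$ we find
$$\partial_1K=qh\ell^{h-1}>0,\qquad\partial_1K+\partial_2K=\ell^q\Lambda'(\ell)<0.$$
The only nonzero eigenvalue of $D\mathcal F$ at the fixed point is therefore $-\partial_1K/\partial_2K\in(0,1)$.

Choose $\rho>1$ with $2\rho^h<\alpha$, and $c>0$ with $2c<\min\{1-(\frac34)^q,\,-U(\frac74)\}$. Let $\mathcal K$ be a closed ball about the fixed point, in a norm for which $\mathcal F$ is a local contraction. If $\mathcal K$ is small enough, every limiting step from $\mathcal K$ lasts less than $2$ time units and satisfies
$$x_0<\rho x_{-1},\quad z_1<1-2c\qquad\text{throughout},\tag{18}$$
$$x_{-1}<\rho x_0,\quad U_0<-c,\quad(x_0,z_0,x_1,z_1)\in\operatorname{int}\mathcal K\qquad\text{at its end}.\tag{19}$$

**3) One step on the ring.** We return to $\eta$-solutions, with $J\ge8$, and introduce a tolerance $\zeta>0$. A unit is *rested* if $x_i,z_i\le\zeta$, and *quiet* while $\phi_i\le\eta$. We say that *the pulse is at unit $0$* if:

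- (P1) $(x_{-1},z_{-1},x_0,z_0)\in\mathcal K$;
- (P2) $U_i\le-c$ for all $i\ne0$;
- (P3) $x_j\le\rho x_i+\zeta$ whenever $i,j$ are adjacent and both differ from $0$.

The definition at other units is obtained by shifting the indices.

*Claim: There is $\epsilon_0>0$, independent of $J$, with the following property. Let*
$$\epsilon,\zeta\le\epsilon_0,\qquad2\zeta\operatorname{Lip}(G)\le\epsilon v(1-c),\qquad\eta\le\epsilon\zeta.\tag{20}$$
*If the pulse is at unit $0$ and units $1,2,3$ are rested, then the pulse is at unit $1$ after a time between $\frac12$ and $2$. All units other than $0$ and $1$ are quiet in the meantime.*

To prove the claim, take $\epsilon_0\le c/2$ and start the clock at $s=0$. Let $s_1$ be the first time at which $s=2$, or $x_1=\frac34$, or $U_i=-c/2$ for some $i\ne0,1$. All units other than $0$ and $1$ are quiet on $[0,s_1]$. In particular, the states of units $2$ and $3$ tend to zero uniformly on this interval as $\epsilon_0\to0$.

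For small $\epsilon_0$, we assert that $s_1<2$, that (18) holds on $[0,s_1]$, and that (19) holds at $s_1$ if $x_1(s_1)=\frac34$. Otherwise, take a sequence of counterexamples with $\epsilon_0\to0$. The states of units $-1,0,1$ are uniformly bounded and uniformly Lipschitz. Along a subsequence, the times $s_1$ converge and these states converge uniformly. In the limit, $x_{-1}$ is constant and $z_i'=qx_i^h$. For $i=0,1$, we also have $x_i'=1$ where $U_i>0$ and $x_i'=0$ where $U_i<0$.

This limit is an initial portion of a limiting step. Indeed, $U_i$ and $U_i'$ are continuous functions of the state, and the zeros of $U_0,U_1$ in a limiting step are simple. If the two motions agree up to some time, then $U_0$ and $U_1$ have the same nonzero signs in both just afterwards, so the motions continue to agree. The strict conditions (18)–(19) and the strict bound on the duration now give a contradiction.

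It remains to control the quiet units. By (18), $U_2\le z_1+z_3-1\le-c$ for small $\epsilon_0$. For adjacent quiet units,
$$(x_j-\rho x_i)'\le\eta-\epsilon(x_j-\rho x_i),$$
so their inequalities in (P3) persist by (20). Together with (18), this shows that $x_{i\pm1}\le\rho x_i+\zeta$ for every $i\ne0,1,2$. Since $G(\rho x)\le\rho^hG(x)$, these units satisfy
$$\begin{aligned}U_i'&=G(x_{i-1})+G(x_{i+1})-\alpha G(x_i)-\epsilon v(U_i+1)\\&\le(2\rho^h-\alpha)G(x_i)+2\zeta\operatorname{Lip}(G)-\epsilon v(U_i+1)\ \le\ -\epsilon v(U_i+c).\end{aligned}$$
Thus $U_i\le-c$ on $[0,s_1]$ for all $i\ne0,1$. It follows that $x_1(s_1)=\frac34$, and $s_1\ge\frac34-\zeta\ge\frac12$. The remaining conditions for the pulse to be at unit $1$ are contained in (18)–(19). This proves the claim.

**4) Closing the ring.** Fix $\epsilon$, and then $\zeta$, as in (20). Solutions starting in $(0,2^q)^{2J}$ obey bounds on $x_i,z_i$ that are independent of $J$ and $\eta$. By (16), we can therefore choose $\eta\in(0,\epsilon\zeta]$, $\zeta'>0$ and $s_R>0$, independently of $J$, such that:

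- a unit starting with $x_i,z_i<\zeta'$ stays rested as long as it is quiet;
- any unit that has been quiet for the last $s_R$ time units is rested.

Take $J=2J'$ with $J'\ge2s_R+4$, and consider the state
$$(x_0,z_0)=\big(\tfrac34,(\tfrac34)^q\big),\qquad(x_{-m},z_{-m})=\frac{(J'-m)_+}{J'-1}\big(\tfrac32,Z_{3/2}(\tfrac74)\big),\quad1\le m<J.$$
Units $1,\dots,J'$ are at zero, and adjacent units other than $0$ differ by $O(1/J')$. Moreover, $U_1=(\frac34)^q-1$, $U_{-1}\le-1$, and $U_i\le-1+O(1/J')$ for the other $i\neq0$. For large $J'$, conditions (P1)–(P3) thus hold in a neighborhood of this state. Let $O$ be the set of positive states in a small open neighborhood, chosen so that $x_i,z_i<\zeta'$ for $1\le i\le J'$.

We apply the claim inductively, counting the positions of the pulse as $j=0,1,2,\dots$ without reduction modulo $J$. Suppose the pulse has reached $j$, and let $i\in\{j+1,j+2,j+3\}$. If $i\le J'$, unit $i$ has been quiet from the start. Otherwise it has been quiet for at least the last $\min\{j,J-4\}\ge J'-2$ steps, which take at least $s_R$ time units. In both cases it is rested, and the pulse advances again. On every lap, $x_0$ takes a value at most $\zeta\le\frac14$ and also the value $\frac34$. $\square$

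### 4.2 Realization by Lateral Inhibition

The next lemma allows us to work with weights and loops. It combines the equitable partitions used in [5] with random Cayley graphs [19]. Note that the box $\mathcal B=(0,1)\times(g(1),1)$ is forward invariant for each cell of (2)–(3).

**Lemma 7.** *Let $\bar P$ be the matrix (1) of a connected weighted graph on $M$ nodes, with loops allowed. Fix Hill functions (3), a number $\kappa>0$, and a nonempty open set $O'\subset\mathcal B^M$. There are a connected simple graph with marked cells $1,\dots,M$ and a nonempty open set of initial conditions such that all cells start in $\mathcal B$, the marked cells start in $O'$, and*
$$\Big|u_i(t)-\sum_{j=1}^M\bar P_{ij}d_j(t)\Big|\le\kappa\qquad\forall\,t\ge0,\quad i=1,\dots,M.\tag{21}$$

*Proof:* Scale the weights so that $w_{ij}\le1$, and let $X=(\mathbb Z/2\mathbb Z)^D$. Form random sets $S_{ij}=S_{ji}\subset X\setminus\{0\}$ by including each element independently with probability $w_{ij}$. The cells are the pairs $(i,\xi)\in\{1,\dots,M\}\times X$, and we call $i$ the *class* of the cell. Join $(i,\xi)$ to $(j,\xi')$ when $\xi+\xi'\in S_{ij}$, and mark the cells $(i,0)$.

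For each of the $2^D$ characters $\psi:X\to\{\pm1\}$, consider $2^{-D}\sum_{\xi\in S_{ij}}\psi(\xi)$. Up to $O(2^{-D})$, its mean is $w_{ij}$ if $\psi\equiv1$ and zero otherwise. By Hoeffding's inequality [20], it deviates from its mean by more than $2^{-D/4}$ with probability at most $2\exp(-2^{1+D/2})$. For large $D$, we can thus choose the sets so that no such deviation occurs.

All cells in class $i$ then have the same degree $(\pi_i+o(1))2^D$. The Fourier transform on $X$ splits the matrix $P$ of the new graph orthogonally into $M\times M$ blocks. As $D\to\infty$, the block of the trivial character tends to $\bar P$, and the others tend to zero uniformly. In particular, the eigenvalue $1$ of $P$ is simple, so the graph is connected.

Let $Q$ be the orthogonal projection that subtracts class means. It commutes with $P$, and $\|QP\|\to0$. Applying a Lipschitz function entrywise multiplies $|Q\,\cdot\,|$ by at most its Lipschitz constant. Hence the upper right derivatives satisfy
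$$\tfrac{d^+}{dt}|Qn|\le-|Qn|+\operatorname{Lip}(f)\|QP\|\,|Qd|,\qquad \tfrac{d^+}{dt}|Qd|\le v\big(\operatorname{Lip}(g)|Qn|-|Qd|\big).$$
Once $\operatorname{Lip}(f)\operatorname{Lip}(g)\|QP\|\le1$, the quantity $\max\{\operatorname{Lip}(g)|Qn|,|Qd|\}$ is nonincreasing. The left side of (21) is at most $2|Qd|+o(1)$. It suffices to take $D$ large and to require that this maximum be initially less than $\kappa/4$. $\square$

**Proof of Theorem 3:** Put $L=vb\epsilon^q/q$. Choose $\epsilon$ so small that Lemma 6 applies, $2^q\epsilon<1$ and $2^qL<1-g(1)$. Fix the resulting $J$, $\eta$ and $O$. For $J$ *ring cells*, the substitution
$$t=\epsilon s,\qquad n_i=\epsilon x_i,\qquad d_i=1-Lz_i$$
maps $O$ into $\mathcal B^J$ and turns the cell equations into (16), with $\phi_i=f(u_i)$ and
$$LU_i=\alpha d_i-d_{i-1}-d_{i+1}+2-\alpha-L.$$
Our task is to arrange (17). The obstacle is the negative sign of $d_{i\pm1}$. We remove it by adding a common signal to all inputs, which a *hub* cell $H$ holds near zero. Two *anchor* cells $A$ and $B$ supply the constant terms. The remaining parameters are chosen in the order $\lambda$, $\delta$, $w_{AB}$, $k$.

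**1) The weighted graph.** Define the common signal and the desired inputs by
$$\sigma=\sum_{j\in\text{ring}}d_j+\lambda\big(d_H-g(\tfrac12)\big),\qquad u_i^\circ=\theta+\delta(LU_i+\sigma),\qquad u_H^\circ=\theta+\delta\sigma.\tag{22}$$
Take $\pi_i=1$ for ring cells and $\pi_H=\lambda$. The coefficients of the Delta levels in the desired inputs then have the form $w_{ij}/\pi_i$, with the symmetric nonnegative weights
$$w_{ii}=\delta(\alpha+1),\qquad w_{i,i\pm1}=0,\qquad w_{iH}=\delta\lambda,\qquad w_{HH}=\delta\lambda^2,$$
and $w_{ij}=\delta$ for all other pairs of ring cells.

For each ring or hub cell $i$, determine $\bar P_{iA}$ and $\bar P_{iB}$ by two conditions: the row sums to one, and $\bar P_{iA}+g(1)\bar P_{iB}$ equals the constant term of $u_i^\circ$. As $\delta\to0$,
$$\bar P_{iA}\to\frac{\theta-g(1)}{1-g(1)},\qquad\bar P_{iB}\to\frac{1-\theta}{1-g(1)}.$$
Given $\lambda$, fix $\delta>0$ so that these entries are positive, and set $w_{iA}=\pi_i\bar P_{iA}$, $w_{iB}=\pi_i\bar P_{iB}$. Choose $\varsigma>0$ with $g(1)+3\varsigma<\theta<1-3\varsigma$. Set $w_{AA}=w_{BB}=0$, and take $w_{AB}$ so large that $\bar P_{AB},\bar P_{BA}\ge1-\varsigma$.

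We will apply Lemma 7 to this weighted graph with
$$\kappa=\max\{f(\theta-\varsigma),\ 1-f(\theta+\varsigma)\},$$
which is exponentially small in $k$. From now on, ring, hub and anchor cells are the corresponding marked cells, and (21) holds. The set $O'$ is specified in step 4.

**2) The anchors.** Consider the inequalities
$$n_A\le\kappa,\quad d_A\ge g(\kappa),\qquad n_B\ge1-\kappa,\quad d_B\le g(1-\kappa).\tag{23}$$
For large $k$, they imply $u_A<\theta-\varsigma$ and $u_B>\theta+\varsigma$. By (2), they therefore persist if they hold initially. Consequently $u_i=u_i^\circ+O(\kappa)$ for ring and hub cells. Both inputs lie in $[g(1),1]$, where $f'\le k/(4g(1))$. Thus
$$\sup_{t\ge0}|f(u_i)-f(u_i^\circ)|=O(k\kappa)\to0\qquad\text{as }k\to\infty.\tag{24}$$

**3) The hub.** Let $\Sigma=\sum_{j\in\text{ring}}g(n_j)$, so that $0\le\Sigma\le J$ and $|\dot\Sigma|\le J\operatorname{Lip}(g)$. For $\lambda\ge J/(g(\frac12)-g(\frac34))$, define $m(t)\in[\frac12,\frac34]$ by
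$$\lambda\big(g(\tfrac12)-g(m)\big)=\Sigma.$$
Writing $\Delta=g(m)-g(n_H)$, we have $\dot\sigma=-v\sigma-v\lambda\Delta$. Set
$$\Phi(\sigma)=\int_0^\sigma\big(f(\theta+\delta s)-\tfrac12\big)ds,\qquad E=\Phi(\sigma)+v\lambda\int_m^{n_H}\big(g(m)-g(s)\big)ds.$$
Both terms of $E$ are nonnegative, and $\sigma\Phi'(\sigma)\ge\Phi(\sigma)$. With $\omega=n_H-m$, differentiation gives
$$\dot E=-v\sigma\Phi'(\sigma)+v\lambda\Delta\,\big[\tfrac12-n_H+f(u_H)-f(u_H^\circ)\big]-v\dot\Sigma\,\omega.$$
Take $k$ so large that the error in (24) is at most $1/\lambda$. Since $m=\frac12+O(1/\lambda)$, the bracket equals $-\omega+O(1/\lambda)$. The secant slope $\Delta/\omega$ lies between two positive constants for $n_H\in[0,1]$ and $m\in[\frac12,\frac34]$. Therefore
$$\dot E\le-v\Phi-c_1\lambda\omega^2+C_1|\omega|\le-c_2\,(E-C_2/\lambda),$$
where the positive constants depend only on $g$, $v$ and $J$. The inequality $E<C_2/\lambda$ thus persists if it holds initially.

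We fix $\lambda$ so that also $C_2/\lambda<L\eta/16$. For large $k$, we have $|f(\theta+\delta s)-\frac12|\ge\frac14$ whenever $|s|\ge L\eta/4$. Then $|\sigma|\ge L\eta/2$ would force $\Phi(\sigma)\ge L\eta/16$. We conclude that $|\sigma(t)|<L\eta/2$ for all $t\ge0$.

**4) Conclusion.** Let $O'\subset\mathcal B^{J+3}$ consist of the states for which the ring is in $O$, the inequalities (23) are strict, and $E<C_2/\lambda$. This set is open. It is nonempty because we can choose $n_H=m$ and choose $d_H$ so that $\sigma=0$, which gives $E=0$.

For the solutions supplied by Lemma 7, $U_i\ge\eta$ implies $u_i^\circ\ge\theta+\delta L\eta/2$, and $U_i\le-\eta$ implies $u_i^\circ\le\theta-\delta L\eta/2$. For large $k$, (24) now gives (17). The theorem follows from Lemma 6, since $n_0=\epsilon x_0$. $\square$

## 5 Examples

### 5.1 Hill Functions and the Role of Cooperativity

For Hill functions, Assumption 2 follows from a few explicit inequalities. Define
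$$\chi(s)=e^s-\int_0^se^{t+kv(s-t)}\,dt,\qquad R=\max_{n_-\le n\le m\le n_+}\frac{\gamma(m)}{\gamma(n)}.$$

**Proposition 1.** *The functions (3) satisfy Assumption 2 if*
$$kh\le1+v(k+1)\tag{25}$$
*and there is $\tau_0\ge0$ such that*
$$\chi(\tau_0)>0,\qquad e^{(1+v)\tau_0}\ge\max\{R,\ \chi(\tau_0)^{1-h}\}.\tag{26}$$

*Proof:* We use the fact that $f(u)/u^k$ and $\gamma(n)/n^{h-1}$ are strictly decreasing.

To verify (10), note that $\bar f$ is at least the mean of $f$ over $[0,f^{-1}(n)]$, which is at least $n/(k+1)$. Also $-ng''/g'=h+1-2hg(n)<h+1$. Hence, by (25),
$$\frac{g''(n)}{g'(n)}(\bar f-n)<(h+1)\Big(1-\frac{\bar f}n\Big)\le\frac{(h+1)k}{k+1}\le1+v.$$

If $\tau>\tau_0$, then (9) follows from $e^{(1+v)\tau}>R$. Suppose $0<\tau\le\tau_0$. For $t\le\tau$ we have $f(ue^{-vt})\le e^{kv(\tau-t)}\hat n$, so (7) gives $n\ge\chi(\tau)\hat n$.

The function $y=1-\chi$ solves $y'=y+e^{kvs}-1$ with $y(0)=0$, so $\chi$ is decreasing and concave. Thus $(1+v)s+(h-1)\log\chi(s)$ is concave on $[0,\tau_0]$. It vanishes at $0$ and is nonnegative at $\tau_0$ by (26), so it is nonnegative at $\tau$. Consequently,
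$$\frac{\gamma(\hat n)}{\gamma(n)}<\Big(\frac{\hat n}n\Big)^{h-1}\le\chi(\tau)^{1-h}\le e^{(1+v)\tau}.\qquad\square$$

**Proposition 2.** *Fix $v\ge1$, $b>0$ and $h\ge1$. All solutions of (2)–(3) converge, for all $a>0$, all $k\ge1$ and all contact graphs, if and only if $h=1$. The same equivalence holds with "almost all solutions" in place of "all solutions."*

*Proof:* If $h=1$, then $\gamma$ is decreasing, so $R=1$ and (26) holds with $\tau_0=0$. Condition (25) holds because $v\ge1$. Proposition 1 and Theorem 1 give convergence. If $h>1$, Theorem 3 gives an open set of nonconvergent solutions. $\square$

### 5.2 The Notch Signaling Model of [1]

The standard parameters have cooperative repression, so convergence depends on the activation of Notch being moderate.

**Proposition 3.** *Let $k=h=2$, $v=1$, $0<a\le0.01$ and $1\le b\le100$. Then every solution of (2)–(3) converges to a steady-state on every contact graph. If $a=0.01$, $b=100$ and the graph is three-colorable, then almost every solution converges to an inhomogeneous steady-state.*

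*Proof:* Condition (25) holds with equality. To estimate $R$, note that
$$\frac1{n_-}=1+a\Big(1+\frac b{(1+a)^2}\Big)^2\le1+0.01\,(1+0.981\,b)^2\le10\sqrt b.$$
The first inequality holds because $1/n_-$ increases with $a$ on $(0,0.01]$. The second holds at $b=1$ and $b=100$, and therefore in between, since its left side is convex and its right side is concave. Thus $\sqrt b\,n_-\ge0.1$.

As a function of $x=\sqrt b\,n$, $\gamma$ is proportional to $x/(1+x^2)^2$, which increases to the maximum $3\sqrt3/16$ and then decreases. Hence
$$R\le\frac{3\sqrt3}{16}\cdot\frac{(1.01)^2}{0.1}<3.32.$$
Here $\chi(s)=2e^s-e^{2s}$. With $\tau_0=\log\frac{11}6$, we get
$$\chi(\tau_0)^{-1}=\tfrac{36}{11}<3.28,\qquad e^{2\tau_0}=\tfrac{121}{36}>3.36.$$
So (26) holds, and Proposition 1 and Theorem 1 give the first assertion.

Now let $a=0.01$ and $b=100$. Then $f(0.08)=16/41<0.4$ and $T(0.08)<0.07$. Thus $u^*<0.08$, and
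$$|T'(u^*)|=4\big(1-f(u^*)\big)(1-u^*)>2.2.$$
Given a three-coloring, let $\xi$ assign the three cube roots of unity to the three colors. Then $\sum_{i,j}w_{ij}\xi_i\bar\xi_j=-\frac12\sum_i\pi_i|\xi_i|^2$, which gives the familiar bound $\lambda_N\le-\frac12$. Condition (15) follows, and Theorem 2 applies. $\square$

The second assertion covers every finite connected patch of hexagonal cells, as well as periodic hexagonal arrays compatible with the three-coloring. It allows arbitrary positive weights on the contacts and requires no symmetry of the initial condition or of the limiting pattern.

Two questions remain open. First, Assumption 2 is a sufficient condition, and we have not located the smallest $k$ at which oscillations become possible for a given $h>1$. Second, the graphs in Theorem 3 are large and dense. We do not know whether steep Hill functions can sustain oscillations on a planar contact graph.
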